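\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2.5cm,right=2.5cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sd}{sd}
\allowdisplaybreaks

\begin{document}

\title[A Weyl law for the nonlocal Sobolev inequality]{A Weyl law for the nonlocal Sobolev inequality and infinitely many solutions of the purely critical Hartree equation}
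\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Euler--Lagrange equation of the nonlocal Sobolev inequality,
\[
-\Delta u=\big(|x|^{-\mu}\ast|u|^{2^*_\mu}\big)|u|^{2^*_\mu-2}u,\qquad u\in H^1_0(\Omega),\qquad 2^*_\mu=\tfrac{2N-\mu}{N-2},
\]
for all $N\ge3$ and $0<\mu<N$, with no symmetry and no lower order term. We prove that it has infinitely many solutions, of unbounded energy, in almost every smooth bounded domain with nontrivial $\mathbb Z_2$-homology. Here ``almost every'' refers to the parameter of an arbitrary outward flow of the domain. The conclusion persists after removing a set of small measure, so it also holds in many contractible domains. The proof rests on a Weyl law: the high min--max values of the nonlocal Sobolev quotient are asymptotic to $k^{2/N}$ times a min--max value of the Hardy--Littlewood--Sobolev quotient, raised to a fixed power. It needs no classification or nondegeneracy of sign-changing bubbles.
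\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The classical Sobolev inequality}
Let $N\ge3$ and $2^*=\frac{2N}{N-2}$. Up to a constant factor, critical points of the Sobolev quotient solve
\begin{equation}\label{yam}
-\Delta u=|u|^{2^*-2}u.
\end{equation}
Struwe \cite{St84} showed that a bounded sequence of almost solutions splits into a solution and finitely many bubbles. For nonnegative functions on $\R^N$, sharp quantitative forms of this decomposition are due to Ciraolo, Figalli and Maggi \cite{CFM}, Figalli and Glaudo \cite{FG}, and Deng, Sun and Wei \cite{DSW}.

A main use of the decomposition is to decide when almost solutions produce true ones. The Dirichlet problem for \eqref{yam} has only the zero solution in a star-shaped domain. Coron \cite{Co} found a positive solution in domains with a small hole, and Bahri and Coron \cite{BC} found one whenever the domain has nontrivial $\mathbb Z_2$-homology. We refer to Passaseo \cite{Pa} for contractible domains, and to Clapp and Faya \cite{CF} for multiplicity results and further references.

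\subsection{The Hardy--Littlewood--Sobolev inequality}
For $0<\mu<N$ put
\[
r=\frac{2N}{2N-\mu},\qquad q=\frac{r}{r-1}=\frac{2N}{\mu},\qquad I_\mu f=|x|^{-\mu}\ast f,\qquad D(f,g)=\int_{\R^N}g\,I_\mu f .
\]
The form $D$ is positive definite on $L^r(\R^N)$. We write $D(f)=D(f,f)$ and $\cF(f)=D(f)/\|f\|_r^2$. We need the following facts on the Hardy--Littlewood--Sobolev (HLS) inequality.

\begin{proposition}\label{hls}
\begin{enumerate}
\item \cite{Lieb} The maximum $C(N,\mu)$ of $\cF$ is attained exactly at the multiples, translates and dilates of $(1+|x|^2)^{-(2N-\mu)/2}$.
\item \cite{Lions,Ca} If $\|f_n\|_r=1$ and $\cF(f_n)\to C(N,\mu)$, then the $L^r$-distance from $f_n$ to the set of maximizers tends to zero.
\item \cite{CLO,Li} If $0<f\in L^r(\R^N)$ and $I_\mu f$ is a constant multiple of $f^{r-1}$, then $f$ is a maximizer.
\end{enumerate}
\end{proposition}

\subsection{The nonlocal Sobolev inequality}
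Let $p=2^*_\mu=\frac{2N-\mu}{N-2}$, so that $pr=2^*$. The two inequalities above combine into
\begin{equation}\label{nls}
S_{HL}\,D(|u|^p)^{1/p}\le\|\nabla u\|_2^2,\qquad u\in\mathcal D^{1,2}(\R^N).
\end{equation}
Piccione, Yang and Zhao \cite{PYZ} studied Struwe's decomposition for nonnegative almost critical points of \eqref{nls}, together with its quantitative stability. Other ranges of $(N,\mu)$ are treated in \cite{YZ,DHP}. These works concern sums of positive bubbles. If functions may change sign, any entire solution can occur as a bubble, and such solutions are neither classified nor known to be nondegenerate.

Our aim is to describe the high energy behaviour of \eqref{nls}, and to obtain true solutions from almost solutions without knowing the bubbles. We consider
\begin{equation}\label{P}
-\Delta u=\big(I_\mu|u|^p\big)|u|^{p-2}u\quad\text{in }\Omega,\qquad u\in H^1_0(\Omega).
\end{equation}
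Gao and Yang \cite{GY} established the Pohozaev obstruction for \eqref{P} in star-shaped domains. A positive solution was found by Goel, R\u adulescu and Sreenadh \cite{GRS} and by Ghimenti, Huang and Pistoia \cite{GHP} in domains with a small hole. Alghamdi and Chtioui \cite{AC} obtained one under the hypothesis of Bahri and Coron. We obtain infinitely many solutions in almost every such domain, in the following sense.

\begin{definition}
Let $\Omega$ be a smooth bounded open set with outer normal $\nu$. Let $Z\in C_c^\infty(\R^N;\R^N)$ satisfy $Z\cdot\nu\ge0$ and $Z\cdot\nu\not\equiv0$ on $\partial\Omega$, and let $\Phi_t$ be its flow. We call $\Omega_t=\Phi_t(\Omega)$ an expanding family through $\Omega$.
\end{definition}

For example, $\Omega_t$ may be the parallel sets of $\Omega$ for small $|t|$, or may differ from $\Omega$ only near one boundary point. Our main results are the next two theorems.

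\begin{theorem}\label{main1}
Let $N\ge3$ and $0<\mu<N$. Let $\Omega$ be a smooth bounded open set with $\widetilde H_d(\Omega;\mathbb Z_2)\ne0$ for some $d\ge0$, and let $(\Omega_t)$ be any expanding family through $\Omega$. Then for almost every $t\in\R$, problem \eqref{P} in $\Omega_t$ has a sequence of solutions $u_j$ with $\|\nabla u_j\|_2\to\infty$.
\end{theorem}

The topology is only needed up to a set of small measure.

\begin{theorem}\label{main2}
Let $N\ge3$ and $0<\mu<N$. Let $\Omega^*$ be a smooth bounded open set with $\widetilde H_d(\Omega^*;\mathbb Z_2)\ne0$ for some $d\ge0$. There is $\e_0>0$ with the following property. Let $\Omega\subset\Omega^*$ be a smooth open set with $|\Omega^*\setminus\Omega|<\e_0$, and let $(\Omega_t)$ be an expanding family through $\Omega$. Then there is $t_0>0$ such that, for almost every $t\in(0,t_0)$, problem \eqref{P} in $\Omega_t$ has a sequence of solutions $u_j$ with $\|\nabla u_j\|_2\to\infty$.
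\end{theorem}

No smallness of the capacity of $\Omega^*\setminus\Omega$ is assumed, and one $\e_0$ serves for the whole sequence of solutions.

\begin{corollary}\label{cor}
Let $\Omega$ be any smooth bounded domain and let $B$ be a ball centred on $\partial\Omega$. There is a smooth domain, diffeomorphic to $\Omega$ and equal to $\Omega$ outside $B$, in which \eqref{P} has infinitely many solutions.
\end{corollary}

These results come from a Weyl law. Its simplest case concerns the higher constants of \eqref{nls},
\[
S_k=\inf_{i(A)\ge k}\ \max_{u\in A}\frac{\|\nabla u\|_2^2}{D(|u|^p)^{1/p}},\qquad S_1=S_{HL}.
\]
Here $A$ runs over compact symmetric subsets of $\mathcal D^{1,2}(\R^N)\setminus\{0\}$, and $i$ is the cohomological index \cite{FR}.

\begin{theorem}\label{main3}
Let $N\ge3$ and $0<\mu<N$, and let $a\in(0,\infty)$ be the constant of Proposition \ref{cube}. Then
\[
\lim_{k\to\infty}k^{-2/N}S_k=\big(a^2\,C(N,\mu)\big)^{-1/p}.
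\]
For $\mu=4$ and $N\ge5$ the limit equals $4\pi^2|B_1|^{-2/N}C(N,4)^{-1/2}$.
\end{theorem}

The general Weyl law is Proposition \ref{weyl}. There a cohomology class of the domain defines min--max values $\Gamma_k$, and $C(N,\mu)$ is replaced by a min--max value $\tau$ of $\cF$ on $L^r(\Omega)$. We show that $\tau$ grows at a positive rate as the domain expands. Hence for almost every $t$ the logarithmic derivative of $\Gamma_k$ stays away from zero along a subsequence. This derivative is carried by the stress of a Palais--Smale sequence. Bubbles have zero stress, so the weak limit retains a fixed fraction of the energy.

\begin{remark}
We do not prove that the exceptional set of parameters $t$ is empty, and we do not determine the sign of the solutions.
\end{remark}

Several ideas come from earlier work. The Weyl law for the volume spectrum is due to Liokumovich, Marques and Neves \cite{LMN}. Mazurowski \cite{Ma} proved one for the $p$-Laplacian, and Proposition \ref{cube} follows this pattern. The use of a Weyl law to produce critical points for generic data is due to Irie, Marques and Neves \cite{IMN} and Marques, Neves and Song \cite{MNS}. Differentiating a min--max value in a parameter is Struwe's monotonicity trick \cite{St88}. For the critical Hartree equation on the sphere, Chen and Zhang \cite{CZ} recently studied the growth of min--max values within a class of symmetric functions.

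In Section \ref{s2} we prove a Weyl law on the cube. Section \ref{s3} treats Palais--Smale sequences. In Section \ref{s4} we derive the main results from two propositions, which are proved in Section \ref{s5}.

\textbf{Notations.} We put $Q=(0,1)^N$ and $\cG(u)=D(|u|^p)/\|\nabla u\|_2^{2p}$. Elements of $H^1_0(\Omega)$ and $L^r(\Omega)$ are extended by zero. The letters $c,C$ denote positive constants that may change from line to line.

\section{Min--max values on a cube}\label{s2}

We use Alexander--Spanier cohomology with coefficients in $\mathbb Z_2$. For a metric space $A$ with a free involution, $\bar A$ is the quotient and $w\in H^1(\bar A)$ is the class of the double cover. The index is $i(A)=\sup\{k:w^{k-1}\ne0\}$, with $i(\emptyset)=0$. It does not decrease under odd continuous maps, and it is subadditive on closed invariant sets \cite{FR}.

Let $A$ be compact, let $A^0\subset A$ be closed and invariant, and let $\gamma\in H^*(\bar A,\bar A^0)$. We say that $\gamma$ \emph{survives} on a closed invariant set $A'\subset A$ if its restriction to $(\bar A',\bar A'\cap\bar A^0)$ is nonzero.

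\begin{lemma}\label{cup}
Suppose that $\gamma w^m\ne0$.
\begin{enumerate}
\item If $A=A_1\cup A_2$ with $A_1,A_2$ closed and invariant and $i(A_1)\le m$, then $\gamma$ survives on $A_2$.
\item The class $\gamma$ survives on the zero set of every odd continuous map $\Pi:A\to\R^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (1) fails, then $\gamma$ lifts to $H^*(\bar A,\bar A^0\cup\bar A_2)$ and $w^m$ lifts to $H^*(\bar A,\bar A_1)$. The product of the lifts lies in $H^*(\bar A,\bar A)=0$, a contradiction. By (1), $\gamma$ survives on $\{|\Pi|\le\e\}$ for every $\e>0$. Continuity of the cohomology gives (2).
\end{proof}

Let $0<s<N/2$ and $q_s=\frac{2N}{N-2s}$. Let $(\psi_j)_{j\ge1}$ be the homogeneous Meyer wavelet basis of $\R^N$, normalized in $L^{q_s}$. For $v=\sum c_j\psi_j\in\dot H^s(\R^N)$ one has
\begin{equation}\label{wav}
C^{-1}\|c\|_{\ell^2}\le\|v\|_{\dot H^s}\le C\|c\|_{\ell^2},\qquad \|v\|_{q_s}\le C\|c\|_{\ell^2}^{2/q_s}\|c\|_{\ell^\infty}^{1-2/q_s}.
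\end{equation}
The second estimate is the refined Sobolev inequality of \cite{GMO}; see also \cite{Ja}. We use $s=1$ and $s=(N-\mu)/2$. In the latter case $q_s=q$ and $\|I_\mu f\|_{\dot H^s}^2=cD(f)$.

\begin{lemma}\label{cut}
For each $m\ge1$ there is an odd continuous map $\Pi_m:H^1(Q)\to\R^m$ such that
\[
\Pi_m(u)=0\quad\Longrightarrow\quad\|u\|_{L^{2^*}(Q)}\le C(N)\,m^{-1/N}\|\nabla u\|_{L^2(Q)}.
\]
\end{lemma}

\begin{proof}
Extend $u-\int_Qu$ to $H^1(\R^N)$ by a bounded linear operator. Let $c_j(u)$ be the wavelet coefficients of the extension, multiplied by a fixed constant so that $\sum c_j^2\le\|\nabla u\|_2^2$. Put
\[
\tilde c_j=\operatorname{sign}(c_j)\big(|c_j|-m^{-1/2}\|\nabla u\|_2\big)_+ .
\]
At most $m-1$ of these numbers are nonzero. Let the components of $\Pi_m$ be $\int_Qu$ and $\sum_jj^{-l}\tilde c_j$ for $1\le l\le m-1$. They are odd and continuous. If they all vanish, then every $\tilde c_j$ vanishes, since Vandermonde matrices are invertible. Thus $\sup|c_j|\le m^{-1/2}\|\nabla u\|_2$, and \eqref{wav} gives the claim.
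\end{proof}

Define
\[
b_k=\sup_{i(A)\ge k}\ \min_{u\in A}\frac{\int_Q|u|^p}{\|\nabla u\|_2^p},
\]
where $A$ runs over compact symmetric subsets of $H^1_0(Q)\setminus\{0\}$. This sequence is nonincreasing.

\begin{proposition}\label{cube}
The limit $a=\lim_{k\to\infty}k^{p/N}b_k$ exists, and $0<a<\infty$.
\end{proposition}

\begin{proof}
Lemmas \ref{cup} and \ref{cut} with $m=k-1$ give $b_k\le Ck^{-p/N}$.

For the lower bound, take $2k$ congruent bump functions $\varphi_j$ of height one, supported in disjoint cubes of side comparable to $k^{-1/N}$. Let $E\subset\R^{2k}$ consist of the values at $1,\dots,2k$ of the polynomials of degree less than $k$. Every nonzero $x\in E$ has more than $k$ nonzero coordinates. So on a large sphere in $E$, at least $k$ coordinates have modulus at least one. Let $\hat x_j$ be the truncation of $x_j$ to $[-1,1]$. The odd map $x\mapsto\sum\hat x_j\varphi_j$ on this sphere shows that $b_k\ge ck^{-p/N}$.

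Divide $Q$ into $n^N$ equal cubes $Q_i$. Rescaling from $Q$ to $Q_i$ multiplies the quotient in the definition of $b_k$ by $n^{-\mu/2}$. Note that $n^{-\mu/2}n^{N(1-p/2)}=n^{-p}$.

\emph{Case 1: $p\ge2$.} We use the additivity of the index under joins (see \cite{CoF}), in the following form. Fix $\beta<b_k$ and let $U\subset H^1_0(Q)$ be the open set where the quotient exceeds $\beta$. Then $i(U)\ge k$, and singular cohomology may be used on $\bar U$. Lift a cycle on which $w^{k-1}$ is nonzero, and apply the transfer sequence repeatedly. This gives mod $2$ singular chains $c_0,\dots,c_{k-1}$ in $U$ such that $c_0$ has augmentation one and $\partial c_j$ is the sum of $c_{j-1}$ and its antipodal image. Equivalently, we get an equivariant augmentation-preserving chain map from the cellular chains of $S^{k-1}$. Conversely, the support of any such map has index at least $k$.

Place a copy of these chains in each $H^1_0(Q_i)$ and take joins. The result is such a chain map for $S^{k-1}\ast\dots\ast S^{k-1}=S^{n^Nk-1}$. Its support is compact, and on it
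\[
\int_Q|u|^p\ge\beta n^{-\mu/2}\sum_i\|\nabla u\|_{L^2(Q_i)}^p\ge\beta n^{-p}\|\nabla u\|_2^p .
\]
Hence $b_{n^Nk}\ge n^{-p}b_k$. By monotonicity, $\liminf_l l^{p/N}b_l\ge k^{p/N}b_k$ for every $k$, so the limit exists.

\emph{Case 2: $p<2$.} Define $\tilde b_k\ge b_k$ with $H^1(Q)$ in place of $H^1_0(Q)$, the quotient being infinite at nonzero constants. By Lemma \ref{cut}, $\tilde b_k<\infty$ for $k\ge2$. If $\beta>\tilde b_k$, compact symmetric subsets of the open set
\[
\Big\{u:\ \int_{Q_i}|u|^p>\beta n^{-\mu/2}\|\nabla u\|^p_{L^2(Q_i)}\Big\}
\]
have index less than $k$. So these $n^N$ sets cannot cover a compact set of index at least $n^Nk$. A function outside all of them satisfies $\int|u|^p\le\beta n^{-p}\|\nabla u\|_2^p$ by concavity. Thus $b_{n^Nk}\le n^{-p}\tilde b_k$, and
\begin{equation}\label{neu}
\limsup_{l\to\infty} l^{p/N}b_l\le k^{p/N}\tilde b_k\qquad(k\ge2).
\end{equation}
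Now let $m=\lceil\e k\rceil$ and let $A\subset H^1(Q)\setminus\{0\}$ have index at least $k+m$. The set $A\cap\Pi_m^{-1}(0)$ has index at least $k$. On it, for $\zeta\in C_c^\infty(Q;[0,1])$,
\[
\|\nabla(\zeta u)\|_2\le\big(1+C\|\nabla\zeta\|_Nm^{-1/N}\big)\|\nabla u\|_2,\qquad
\int|\zeta u|^p\ge\int|u|^p-C\|1-\zeta^p\|_{L^q(Q)}\,m^{-p/N}\|\nabla u\|_2^p.
\]
Let $k\to\infty$ and then $\zeta\uparrow1$. We get $\liminf k^{p/N}b_k\ge\liminf k^{p/N}\tilde b_{k+m}$. By \eqref{neu} the right side is at least $(1+\e)^{-p/N}\limsup l^{p/N}b_l$. Since $\e>0$ is arbitrary, the limit exists.
\end{proof}

\section{Profile decompositions}\label{s3}

We recall the theorem of G\'erard \cite{Ge}. A bounded sequence in $\dot H^s(\R^N)$, $0<s<N/2$, has a subsequence of the form
\[
v_n=\sum_{j\le J}g_n^j\phi^j+\rho_n^J,\qquad g_n^j\phi=(\lambda_n^j)^{N/q_s}\phi\big(\lambda_n^j(\cdot-\xi_n^j)\big),
\]
for every $J$. Here $(g_n^j)^{-1}v_n\rightharpoonup\phi^j$, and $\lambda_n^i/\lambda_n^j+\lambda_n^j/\lambda_n^i+\lambda_n^i\lambda_n^j|\xi_n^i-\xi_n^j|^2\to\infty$ for $i\ne j$. Moreover,
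\[
\lim_{J\to\infty}\limsup_{n\to\infty}\|\rho_n^J\|_{q_s}=0,\qquad \|v_n\|^2_{\dot H^s}=\sum_{j\le J}\|\phi^j\|^2_{\dot H^s}+\|\rho_n^J\|^2_{\dot H^s}+o(1).
\]
In this section $\Omega$ is smooth and bounded. Along a subsequence, $\lambda_n^j(\Omega-\xi_n^j)$ converges locally in measure to a set $\Omega^j$. This set is empty, similar to $\Omega$, a half-space, or $\R^N$.

\subsection{Bubbles carry no stress}
For a smooth vector field $Z$ with bounded derivative put
\begin{align*}
\cP_Z(u)={}&\iint\Big[\dv Z(x)+\dv Z(y)-\mu\frac{(Z(x)-Z(y))\cdot(x-y)}{|x-y|^2}\Big]\frac{|u(x)|^p|u(y)|^p}{|x-y|^\mu}\,dx\,dy\\
&-p\int\big(\dv Z\,|\nabla u|^2-2\,(\nabla Z\,\nabla u)\cdot\nabla u\big)\,dx.
\end{align*}
If $\Phi_h$ is the flow of $Z$, this is the derivative at $h=0$ of $D(|u\circ\Phi_{-h}|^p)-p\|\nabla(u\circ\Phi_{-h})\|_2^2$.

\begin{lemma}\label{poho}
Let $H$ be $\R^N$ or a half-space, and let $\phi\in\mathcal D^{1,2}_0(H)$ solve the equation in \eqref{P} in $H$. Then $\cP_{Mx}(\phi)=0$ for every matrix $M$.
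\end{lemma}

\begin{proof}
We first prove regularity by the method of Brezis and Kato \cite{BK}. Put
\[
L(h,h',\psi)=c_N|x|^{2-N}\ast\big(h\,I_\mu(h'\psi)\big),
\]
where $c_N|x|^{2-N}$ is the Newtonian kernel. Green's formula gives $|\phi|\le L(|\phi|^{p-1},|\phi|^{p-1},|\phi|)$. Let $\sigma=2^*/(p-1)$. For $t$ near $2^*$, the H\"older and HLS inequalities give
\[
\|L(h,h',\psi)\|_t\le C\|h\|_\sigma\|h'\|_\sigma\|\psi\|_t.
\]
Fix $t$ slightly larger than $2^*$. Write $|\phi|^{p-1}=h_1+h_2$ with $h_1,h_2\ge0$, $\|h_1\|_\sigma$ small, and $h_2$ bounded with compact support. Then $|\phi|\le L(h_1,h_1,|\phi|)+g$ with $g\in L^{2^*}\cap L^t$. The positive operator $L(h_1,h_1,\cdot)$ is a contraction on both spaces, so iteration gives $\phi\in L^t$.

Suppose $\phi\in L^t$ with $\frac1t=\frac1{2^*}-\e$. By the H\"older and HLS inequalities, $\Delta\phi\in L^b(H)$ whenever
\[
\frac1b=\frac{N+2}{2N}-\e',\qquad 0\le\e'<\Theta(\e):=(p-1)\e+\min\Big(p\e,\frac{\mu}{2N}\Big).
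\]
If also $\e'<1/2^*$, we may then replace $\e$ by $\e'$. The function $\Theta$ is concave, $\Theta(0)=0$ and $\Theta(1/2^*)=\frac{N+2}{2N}$. So $\Theta(\e)>\e$ on $(0,1/2^*]$, and every $\e<1/2^*$ is reached. In particular $\Delta\phi\in L^2(H)$, and $\phi\in H^2_{\rm loc}(\overline H)$.

Let $X$ be a smooth compactly supported field tangent to $\partial H$. Its flow moves $\phi$ along a differentiable curve in $\mathcal D^{1,2}_0(H)$. Since $\phi$ is a critical point of $D(|u|^p)-p\|\nabla u\|_2^2$, we get $\cP_X(\phi)=0$.

The functional $\cP_{Mx}$ is translation invariant and depends only on the symmetric part of $M$. So in the half-space case we may assume $0\in\partial H$, and add an antisymmetric matrix to $M$ to make $Mx$ tangent to $\partial H$. Take $X=\zeta(x/R)Mx$ with a cutoff $\zeta$ equal to one near the origin. The derivatives of $X$ are bounded uniformly in $R$, so dominated convergence as $R\to\infty$ ends the proof.
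\end{proof}

\begin{proposition}\label{stress}
Let $u_n\rightharpoonup u$ in $H^1_0(\Omega)$, and suppose that $\Delta u_n+(I_\mu|u_n|^p)|u_n|^{p-2}u_n\to0$ in $H^{-1}(\Omega)$. Then $u$ solves \eqref{P}, and $\cP_Z(u_n)\to\cP_Z(u)$ for every $Z\in C_c^\infty(\R^N;\R^N)$.
\end{proposition}

\begin{proof}
It suffices to argue along a subsequence, which we decompose with $s=1$. If $v_n\rightharpoonup\phi$ in $\mathcal D^{1,2}$, then $I_\mu|v_n|^p\rightharpoonup I_\mu|\phi|^p$ in $L^q$, and $|v_n|^{p-2}v_n\to|\phi|^{p-2}\phi$ in $L^r_{\rm loc}$. Therefore $u$ solves \eqref{P}, and each $\phi^j\in\mathcal D_0^{1,2}(\Omega^j)$ solves the equation in $\Omega^j$. In particular $\|\nabla\phi^j\|_2^2=D(|\phi^j|^p)$, so by \eqref{nls} only finitely many profiles are nonzero. Thus
\[
u_n=u+\sum_{j=1}^Jg_n^j\phi^j+\rho_n,\qquad\|\rho_n\|_{2^*}\to0,
\]
where $\lambda_n^j\to\infty$, $\xi_n^j\to\xi^j\in\overline\Omega$, and each $\Omega^j$ is $\R^N$ or a half-space.

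Orthogonality of the parameters gives $|u_n|^p-|u|^p-\sum|g_n^j\phi^j|^p\to0$ in $L^r$. It also gives $D(|v|^p,|v'|^p)\to0$ and $\int|\nabla v||\nabla v'|\to0$ for any two different terms $v,v'$ among $u,g_n^1\phi^1,\dots,g_n^J\phi^J$. Hence
\[
\|\nabla u_n\|_2^2=D(|u_n|^p)+o(1)=D(|u|^p)+\sum_jD(|\phi^j|^p)+o(1)=\|\nabla u\|_2^2+\sum_j\|\nabla\phi^j\|_2^2+o(1).
\]
So $\|\nabla\rho_n\|_2\to0$. The coefficients in $\cP_Z$ are bounded. Rescaling and dominated convergence therefore yield
\[
\cP_Z(u_n)\to\cP_Z(u)+\sum_j\cP_{\nabla Z(\xi^j)x}(\phi^j).
\]
The sum vanishes by Lemma \ref{poho}.
\end{proof}

\subsection{Palais--Smale sequences of the HLS quotient}
Put $\tau_2=2^{1-2/r}C(N,\mu)$. This is the level of two distant bubbles.

\begin{proposition}\label{pshls}
Let $0\le f_n\in L^r(\Omega)$ and $\|f_n\|_r=1$. Suppose that $\cF'(f_n)\to0$ in $L^q(\Omega)$ and $\cF(f_n)\to\tau\in(\tau_2,C(N,\mu))$. Then $\liminf\|f_n\|_1>0$.
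\end{proposition}

\begin{proof}
Suppose that $\|f_n\|_1\to0$, so that $V_n=I_\mu f_n\rightharpoonup0$ in $\dot H^{(N-\mu)/2}$. The hypothesis says that $V_n-\tau f_n^{r-1}\to0$ in $L^q(\Omega)$. Hence $f_n-(V_n/\tau)^{q-1}1_\Omega\to0$ in $L^r$. Let $V^j$ be the profiles of $V_n$, and put $f^j=(V^j/\tau)^{q-1}1_{\Omega^j}$. Local compactness and orthogonality give
\[
V^j=I_\mu f^j,\qquad\sum_j\|f^j\|_r^r=\lim_{n\to\infty}\int_\Omega(V_n/\tau)^q=1.
\]
We have $\tau\|f^j\|_r^r=D(f^j)\le C(N,\mu)\|f^j\|_r^2$. Since $\tau>\tau_2$, every nonzero $f^j$ has $\|f^j\|_r^r>1/2$. So there is exactly one nonzero pair $(V,f)$, and $\cF(f)=\tau$. Its limit set is $\R^N$ or a half-space, because $V_n\rightharpoonup0$. The first case contradicts Proposition \ref{hls}(3).

We exclude the half-space, say $\{x_1>0\}$, by moving planes as in \cite{CLO}. For $\lambda\ge0$ let $x^\lambda$ be the reflection of $x$ in $\{x_1=\lambda\}$. Put $V_\lambda(x)=V(x^\lambda)$, $\Sigma_\lambda=\{x_1<\lambda\}$ and $E_\lambda=\Sigma_\lambda\cap\{V>V_\lambda\}$. For $x\in\Sigma_\lambda$,
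\begin{equation}\label{refl}
V(x)-V_\lambda(x)=\int_{\Sigma_\lambda}\big(|x-y|^{-\mu}-|x^\lambda-y|^{-\mu}\big)\big(f(y)-f(y^\lambda)\big)\,dy,
\end{equation}
and the kernel is positive. The HLS inequality gives
\[
\|V-V_\lambda\|_{L^q(E_\lambda)}\le C\|V\|_{L^q(E_\lambda)}^{q-2}\|V-V_\lambda\|_{L^q(E_\lambda)}.
\]
The set of $\lambda\ge0$ with $|E_\lambda|=0$ is closed and contains $0$. For such $\lambda$ we have $f(y)\le f(y^\lambda)$ in $\Sigma_\lambda$, strictly where $y_1<0$. So $V<V_\lambda$ a.e.\ in $\Sigma_\lambda$ by \eqref{refl}. It follows that $\|V\|_{L^q(E_{\lambda'})}\to0$ as $\lambda'\to\lambda$, so the set is also open. Thus $V\le V_\lambda$ in $\Sigma_\lambda$ for all $\lambda\ge0$. Letting $\lambda\to\infty$ contradicts $0<V\in L^q$.
\end{proof}

\section{Solutions through the Weyl law}\label{s4}

\subsection{Two min--max problems}
Let $Y=\overline Q$. Fix a compact set $K\subset Y$, a nonzero class $\omega\in H^*(Y,K)$, a radius $\varrho>0$ and a smooth open set $\Omega^-$. For a smooth open set $\Omega$ with $\Omega^-\subset\Omega\Subset Q$ put
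\[
O_y=B_\varrho(y)\cap\Omega^-\quad(y\in K),\qquad O_y=\Omega\quad(y\in Y\setminus K).
\]
For a subset $A$ of a product with first factor $Y$, let $A^0$ be the part lying over $K$. Pull-backs of $\omega$ are again written $\omega$.

\begin{definition}\label{classes}
Let $\kappa>0$. The class $\mathcal A_k(\Omega,\kappa)$ consists of the compact sets $A\subset Y\times(H^1_0(\Omega)\setminus\{0\})$, invariant under $(y,u)\mapsto(y,-u)$, such that
\begin{itemize}
\item $\omega w^{k-1}\ne0$ in $H^*(\bar A,\bar A^0)$;
\item for $(y,u)\in A^0$, $u=0$ a.e.\ outside $O_y$ and $\cG(u)\ge\kappa a^2k^{-2p/N}$.
\end{itemize}
The class $\mathcal B(\Omega,\kappa)$ consists of the compact sets $B\subset Y\times(L^r(\Omega)\setminus\{0\})$ such that
\begin{itemize}
\item $\omega\ne0$ in $H^*(B,B^0)$;
\item for $(y,f)\in B^0$, $f=0$ a.e.\ outside $O_y$ and $\cF(f)\ge\kappa$.
\end{itemize}
With the convention $\sup\emptyset=0$, we set
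\[
\Gamma_k(\Omega,\kappa)=\sup_{A\in\mathcal A_k(\Omega,\kappa)}\min_A\cG,\qquad\tau(\Omega,\kappa)=\sup_{B\in\mathcal B(\Omega,\kappa)}\min_B\cF.
\]
\end{definition}

The cohomological conditions pass to images under continuous maps that preserve $y$ and, for $A$, are odd in $u$. We may therefore normalize $\|\nabla u\|_2=1$ on $A$, and replace $f$ by $|f|/\|f\|_r$ on $B$.

The proofs of the next two propositions are postponed to Section \ref{s5}.

\begin{proposition}[Weyl law]\label{weyl}
For $0<\kappa'<\kappa<\kappa''$,
\[
a^2\tau(\Omega,\kappa'')\le\liminf_{k\to\infty}k^{2p/N}\Gamma_k(\Omega,\kappa)\le\limsup_{k\to\infty}k^{2p/N}\Gamma_k(\Omega,\kappa)\le a^2\tau(\Omega,\kappa').
\]
\end{proposition}

\begin{proposition}\label{level}
Let $\Omega^*\Subset Q$ be as in Theorem \ref{main2}. There exist $K,\omega,\varrho$ and numbers $\e_0>0$, $0<\kappa_0<\kappa_1$ with the following property. Let $\Omega^-\Subset\Omega\subset\Omega^*$ be smooth open sets with $|\Omega^*\setminus\Omega^-|<\e_0$, and let $(\Omega_t)$ be an expanding family through $\Omega$. Then there is $t_0>0$ with $\Omega_{t_0}\Subset Q$ such that, for all $\kappa\in(\kappa_0,\kappa_1)$ and $t\in[0,t_0)$,
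\[
\tau_2<\tau(\Omega_t,\kappa)\le\kappa_0,\qquad\liminf_{h\downarrow0}\frac{\tau(\Omega_{t+h},\kappa)-\tau(\Omega_t,\kappa)}h>0.
\]
\end{proposition}

We also use the quantitative deformation lemma \cite[Lemmas 2.3 and 3.1]{Wi}.

\begin{lemma}\label{def}
Let $X$ be a Banach space, $\varphi\in C^1(X\setminus\{0\})$, and let $\cS$ be a subset of the unit sphere. Let $c\in\R$, $\e>0$ and $0<\delta<1/4$. Suppose that $\|\varphi'\|\ge8\e/\delta$ on
\[
\mathcal N=\{u:|\varphi(u)-c|\le2\e,\ \dist(u,\cS)\le2\delta\}.
\]
Then there is a homeomorphism $\eta$, equal to the identity outside $\mathcal N$, such that $\|\eta(u)-u\|\le\delta$ and $\varphi\circ\eta\ge\varphi$. Moreover $\varphi(\eta(u))\ge c+\e$ whenever $u\in\cS$ and $\varphi(u)\ge c-\e$. If $\varphi$ is even and $\cS=-\cS$, then $\eta$ can be taken odd.
\end{lemma}

\subsection{Proof of Theorem \ref{main2}}
By translation and scaling we may assume $\Omega^*\Subset Q$. Take the data of Proposition \ref{level}. Given $\Omega$, choose a smooth $\Omega^-\Subset\Omega$ with $|\Omega^*\setminus\Omega^-|<\e_0$. The set $\R^N\setminus\Omega$ is forward invariant under $\Phi_t$. So we can cut off $Z$ inside $\Omega$ to make it vanish near $\overline{\Omega^-}$, without changing $\Omega_t$ for $t\ge0$.

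\emph{Step 1. The derivative of the min--max values.}
Since $\Phi_h$ is the identity on $\Omega^-$, composition with $\Phi_{-h}$ maps the classes of Definition \ref{classes} for $\Omega_t$ bijectively onto those for $\Omega_{t+h}$. Put $\cL=\log\cG$. A change of variables gives, uniformly in $u\ne0$,
\begin{equation}\label{taylor}
\cL(u\circ\Phi_{-h})=\cL(u)+h\dot\cL(u)+O(h^2),\qquad|\dot\cL(u)|\le C.
\end{equation}
The functional $\dot\cL$ is homogeneous of degree zero and uniformly continuous near the unit sphere. It satisfies
\begin{equation}\label{dot}
\dot\cL(u)=\frac{\cP_Z(u)}{\|\nabla u\|_2^2}\qquad\text{if }\|\nabla u\|_2^2=D(|u|^p).
\end{equation}
Similarly $|\log\cF(f\circ\Phi_{-h})-\log\cF(f)|\le C|h|$ for $f\ge0$.

Each function $\kappa\mapsto\tau(\Omega_t,\kappa)$ is monotone. Fix $\kappa\in(\kappa_0,\kappa_1)$ at which it is continuous for every rational $t\in[0,t_0)$. For large $k$ put
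\[
c_k(t)=\log\Gamma_k(\Omega_t,\kappa),\qquad c_\infty(t)=\log\big(a^2\tau(\Omega_t,\kappa)\big).
\]
These functions are finite and uniformly Lipschitz. By Proposition \ref{weyl}, $c_k+\frac{2p}N\log k\to c_\infty$ at rational points, hence uniformly. So $c_k'\to c_\infty'$ weakly-$*$ in $L^\infty(0,t_0)$. Fatou's lemma, applied on arbitrary measurable sets, and Proposition \ref{level} give
\[
\limsup_{k\to\infty}c_k'(t)\ge c_\infty'(t)>0\qquad\text{for a.e. }t\in(0,t_0).
\]
Fix such a $t$ at which every $c_k$ is differentiable. Since $\tau\le\kappa_0<\kappa$, there are $\gamma>0$ and infinitely many $k$ with
\begin{equation}\label{goodk}
c_k'(t)\ge\gamma,\qquad\Gamma_k(\Omega_t,\kappa)<\kappa a^2k^{-2p/N}.
\end{equation}

\emph{Step 2. A Palais--Smale sequence with positive stress.}
Fix $k$ as in \eqref{goodk}. For small $h>0$, transport an almost optimal set from $\Omega_{t+h}$ to $\Omega_t$. By \eqref{taylor} we obtain a normalized $A\in\mathcal A_k(\Omega_t,\kappa)$ on which
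\[
\cL(u)+h\dot\cL(u)\ge c_k(t+h)-Ch^2.
\]
In particular $\cL\ge c_k(t)-C_1h$ on $A$. Let $\cS_h$ be the set of functions $u$ occurring in $A$ with $\cL(u)\le c_k(t)+h^2$. On $\cS_h$ we have $\dot\cL\ge c_k'(t)-o(1)$ as $h\to0$.

Suppose that the hypothesis of Lemma \ref{def} holds for $\cL$, $\cS_h$, $c=c_k(t)$, $\e=C_1h$ and $\delta=\sqrt h$. For small $h$ the deformation fixes $A^0$, by the second inequality in \eqref{goodk}. It therefore maps $A$ to a member of $\mathcal A_k(\Omega_t,\kappa)$ on which $\cL\ge c_k(t)+h^2$. This is impossible, so the hypothesis fails for every small $h$. Letting $h\to0$, we find $v_n\in H^1_0(\Omega_t)$ with
\[
\|\nabla v_n\|_2\to1,\qquad\cL(v_n)\to c_k(t),\qquad\cL'(v_n)\to0,\qquad\liminf\dot\cL(v_n)\ge\gamma.
\]

\emph{Step 3. The weak limit.}
Let $u_n$ be the positive multiple of $v_n$ with $\|\nabla u_n\|_2^2=D(|u_n|^p)$. Then
\[
\|\nabla u_n\|_2^2\to E_k:=\Gamma_k(\Omega_t,\kappa)^{-1/(p-1)},
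\]
and a subsequence satisfies the hypotheses of Proposition \ref{stress}. Its weak limit $u$ solves \eqref{P} in $\Omega_t$. By \eqref{dot},
\[
\gamma E_k\le\lim_{n\to\infty}\cP_Z(u_n)=\cP_Z(u)\le C\big(D(|u|^p)+\|\nabla u\|_2^2\big)=2C\|\nabla u\|_2^2.
\]
Here $C$ and $\gamma$ do not depend on $k$, while $E_k\to\infty$ by \eqref{goodk}. \qed

\subsection{Proofs of the remaining results}\leavevmode

\textbf{Proof of Theorem \ref{main1}.} For each $s\in\R$, the sets $\Omega_{s+t}$ form an expanding family through $\Omega_s$, which is diffeomorphic to $\Omega$. Theorem \ref{main2} with $\Omega^*=\Omega_s$ gives the conclusion almost everywhere in an interval $(s,s+t_0(s))$. These intervals cover $\R$ up to a countable set, and countably many of them have the same union. \qed

\textbf{Proof of Corollary \ref{cor}.} Let $\Omega^*$ be $\Omega$ with a small closed ball removed near the centre of $B$. Then $H_{N-1}(\Omega^*;\mathbb Z_2)\ne0$. Join the cavity to the exterior by a thin straight tunnel inside $B$, and round the corners, removing a volume less than $\e_0$. The resulting domain is diffeomorphic to $\Omega$. Apply Theorem \ref{main2} with $Z$ supported in $B$. \qed

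\textbf{Proof of Theorem \ref{main3}.} Cutting off at infinity converges to the identity uniformly on compact subsets of $\mathcal D^{1,2}(\R^N)$. By scaling, $S_k$ can therefore be computed in $H^1_0(\Omega)$ for a ball $\Omega\Subset Q$. Take $K=\emptyset$ and $\omega=1$. Then $\Gamma_k=S_k^{-p}$ and $\tau=C(N,\mu)$ for all $\kappa$, so Proposition \ref{weyl} gives the limit. If $\mu=4$, then $p=2$ and $1/b_k$ is the $k$th Dirichlet eigenvalue of $Q$. Hence $a=|B_1|^{2/N}/(4\pi^2)$. \qed

\section{Proofs of Propositions \ref{weyl} and \ref{level}}\label{s5}

The main tool is a way to convert a weighted integral $\int V|u|^p$ into $\int|u|^p$ and back. We cut $u$ into pieces, dilate them and stack them. This has to be done continuously in $V$, and uniformly over a noncompact set of weights.

Call $\cV\subset L^q(Q)$ \emph{tame} if for each $\eta>0$ there is $M$ such that every $V\in\cV$ lies within $L^q$-distance $\eta$ of a function
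\begin{equation}\label{step}
V^0=\sum_{j=1}^Mc_j|P_j|^{-1/q}1_{P_j},\qquad|c_j|\le M,\qquad P_j\subset Q\text{ dyadic cubes}.
\end{equation}
Compact sets are tame. So are sums and bounded multiples of tame sets.

\begin{lemma}\label{tame}
The set $\{(I_\mu f)|_Q:\|f\|_r\le1\}$ is tame. A tame set remains tame after multiplication by the indicator of a fixed smooth bounded open set, or by the indicators of all balls of a fixed radius.
\end{lemma}

\begin{proof}
Drop the wavelet coefficients of $I_\mu f$ of modulus less than $\theta$. By \eqref{wav}, the error in $L^q$ is $O(\theta^{1-2/q})$, and $O(\theta^{-2})$ terms with bounded coefficients remain. The wavelets are dyadic dilates and translates of finitely many functions, which can be approximated by dyadic step functions. Restriction to $Q$ preserves the form \eqref{step}. This proves the first claim.

For the second, divide each $P_j$ into $2^{lN}$ equal cubes. The proportion of these that meet the boundary of the given set is at most $C2^{-l}$, uniformly in $P_j$. Discard them and take $l$ large.
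\end{proof}

\begin{lemma}\label{trans}
Let $\cV$ be a tame set of nonnegative functions with $\|V\|_q=1$, and let $\e'>0$. There are $L>0$ and linear operators $T_V,T_V'$ on $H^1_0(Q)$ such that $T_Vu$ and $T'_Vu$ are jointly continuous in $(V,u)$, and
\begin{gather}
\max\big(\|\nabla T_Vu\|_2,\|\nabla T_V'u\|_2\big)\le\|\nabla u\|_2+L\|u\|_{2^*},\qquad\|T_Vu\|_{2^*}\le\|u\|_{2^*},\label{t1}\\
\int V|T_Vu|^p\ge\int|u|^p-\e'\|u\|_{2^*}^p,\qquad\int|T'_Vu|^p\ge\int V|u|^p-\e'\|u\|_{2^*}^p.\label{t2}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1. A partition that depends continuously on $V$.}
Let $\sigma>0$. For a dyadic cube $P=\prod(a_i,a_i+h)\subset Q$ put
\[
\mathfrak m(P)=\int_PV^q,\qquad\theta_P=\min\big(1,(2-\mathfrak m(P)/\sigma)_+\big),\qquad P^*=\{x\in P:x_1<a_1+\theta_Ph\}.
\]
Let $R_P$ be $P^*$ minus the closures of the sets $\hat P^*$, for all dyadic $\hat P$ with $P\subsetneq\hat P\subset Q$. Then $R_P=\{x\in P:\alpha_P<x_1<\beta_P\}$, where $\alpha_P\le\beta_P$ lie in $[a_1,a_1+h]$ and depend continuously on $V$.

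If $R_P\ne\emptyset$, then $\mathfrak m(P)<2\sigma$ and every strict ancestor $\hat P$ has $\mathfrak m(\hat P)>\sigma$. All sufficiently small cubes have $\theta_P=1$, locally uniformly in $V$. So the boxes $R_P$ partition $Q$ up to a null set, and locally in $V$ only finitely many of them occur. Let $v_P$ be the mean of $V$ over $P$, and put $\widetilde V=\sum_Pv_P1_{R_P}$.

We claim that, given $\eta>0$, there are $\sigma$ and $M'$ such that every $V\in\cV$ satisfies
\begin{equation}\label{claim}
\|\widetilde V-V\|_q\le\eta,\qquad\|\widetilde V\|_{L^q(Q\setminus G)}\le\eta\quad\text{for a union $G$ of at most $M'$ boxes.}
\end{equation}
Take $V^0$ as in \eqref{step} with error $\eta'$. Let $E$ be the union of the dyadic cubes $P$ that contain some $P_j$ and have $\mathfrak m(P)<2\sigma$. It is a union of at most $M$ such cubes, so $\int_EV^q\le2M\sigma$.

Let $\mathcal M$ be the dyadic maximal operator, and let $R_P\ne\emptyset$. If $P$ contains no $P_j$, then $V^0$ is constant on $P$, so $|\widetilde V-V|\le2\mathcal M(V-V^0)$ on $R_P$. Otherwise $P\subset E$, and $|\widetilde V-V|\le\mathcal M(V1_E)$ on $R_P$. Hence
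\[
\|\widetilde V-V\|_q\le C\big(\eta'+(M\sigma)^{1/q}\big).
\]
Let $G$ be the union of the boxes $R_P$ such that $P\subset P_j$ and $|P|\ge2^{-lN}|P_j|$ for some $j$. There are at most $M'=M2^{(l+1)N}$ of them. Almost every point of $P_j\setminus(G\cup E)$ lies in a dyadic cube $\hat P\subset P_j$ with $|\hat P|=2^{-lN}|P_j|$ and $\mathfrak m(\hat P)>\sigma$. There are at most $1/\sigma$ such cubes. Therefore
\[
\|V^0\|_{L^q(Q\setminus(G\cup E))}\le M^2(2^{-lN}/\sigma)^{1/q}.
\]
Choosing $\eta'$ small, then $\sigma$ small, then $l$ large proves \eqref{claim}.

\emph{Step 2. Cutting and stacking.}
Dilate $R_P$ by the factor $\lambda_P=v_P^{2/\mu}$ and translate it to $(0,\ell_P')\times(0,\ell_P)^{N-1}$. This box has volume $\int_{R_P}\widetilde V^q$. Jensen's inequality gives $\ell'_P\le\ell_P=\lambda_Ph\le1$.

Let $\delta=1/n$ with $n$ a large integer. For $j\in\{1,\dots,n\}^{N-1}$, consider the column that starts at the face $\{z_1=0\}$, has cross-section $\prod((j_i-1)\delta,j_i\delta)$, and has length
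\[
\ell'_P\min\big(1,(\ell_P/\delta-\max_ij_i)_+\big).
\]
These lengths are continuous in $V$. The columns are disjoint, lie in the dilated box, and miss at most a volume $2N\delta$ of it.

Enumerate all pairs $(P,j)$ once and for all. In this order, translate the columns to lie end to end in the tube $(0,\infty)\times(0,\delta)^{N-1}$, starting at $z_1=0$. Cut the tube at the integers. Identify its first $n^{N-1}$ unit segments, by translations, with the $n^{N-1}$ columns of width $\delta$ that make up $Q$, and discard the rest. We obtain an injective map $g_V$ from an open subset of $Q$ into $Q$. On each piece it is a dilation by $\lambda_P$ followed by a translation, and its Jacobian is $\widetilde V^q$.

Fix a smooth $\varphi:\R\to[0,1]$ that vanishes on $(-\infty,\frac12]$ and equals one on $[1,\infty)$. Each piece of the image is the intersection of a translated column with a unit segment. On it, let $\chi$ be the product of the functions $\varphi(\delta^{-2}\dist(\cdot,F))$. Here $F$ runs over the lateral hyperplanes of the tube and the end hyperplanes of the column and of the segment. Put $\chi=0$ elsewhere in $Q$. Then $\|\nabla\chi\|_N\le L:=C\delta^{-2}$.

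By \eqref{claim}, the dilated boxes have total volume at most $1+C\eta$, and those coming from $G$ have total volume at least $1-C\eta$. Of the latter we lose at most $C\eta$ in the discarded part of the tube, and at most $2NM'\delta$ outside the columns. We lose at most $2M'\delta^2$ near the ends of the columns, and at most $C\delta$ near the other hyperplanes. Thus
\begin{equation}\label{most}
|\{\chi=1\}|\ge1-C\eta-CM'\delta.
\end{equation}

\emph{Step 3. The operators.}
For $x\in R_P$ in the domain of $g_V$ put
\[
(T_Vu)(x)=\lambda_P^{\frac{N-2}2}(\chi u)(g_Vx),\qquad(T'_Vu)(g_Vx)=\lambda_P^{-\frac{N-2}2}\chi(g_Vx)\,u(x),
\]
and extend both by zero. Locally in $V$, each is a finite sum of dilated translates of $u$ times smooth cutoffs, with parameters continuous in $V$. A term vanishes unless its column has length at least $\delta^2$, and then $\lambda_P\ge\delta$. This gives joint continuity.

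The dilations preserve $\|\nabla u\|_2$ and $\|u\|_{2^*}$, so H\"older's inequality gives \eqref{t1}. Since $N-p\frac{N-2}2=\frac\mu2$,
\[
\int\widetilde V|T_Vu|^p=\int\chi^p|u|^p,\qquad\int|T'_Vu|^p=\int\widetilde V\,(\chi\circ g_V)^p|u|^p,
\]
where $\chi\circ g_V$ is extended by zero. Moreover
\[
\|1-\chi^p\|_q^q\le1-|\{\chi=1\}|,\qquad\big\|\widetilde V(1-(\chi\circ g_V)^p)\big\|_q^q\le\|\widetilde V\|_q^q-|\{\chi=1\}|.
\]
By \eqref{claim}, \eqref{most} and H\"older's inequality, \eqref{t2} holds if first $\eta$ and then $\delta$ are small.
\end{proof}

\subsection{Proof of Proposition \ref{weyl}}
Fix a small $\e>0$, and put $m=\lceil\e k\rceil$ and $\e'=\e^{1+p/N}$. In this proof $C$ depends only on $N$ and $\mu$. If $\|\nabla u\|_2=1$ and $\Pi_m(u)=0$, then Lemma \ref{cut} gives
\begin{equation}\label{small}
\|u\|_{2^*}\le C(\e k)^{-1/N},\qquad\e'\|u\|_{2^*}^p\le C\e k^{-p/N}.
\end{equation}

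\emph{The lower bound.}
Let $B\in\mathcal B(\Omega,\kappa'')$, with $f\ge0$ and $\|f\|_r=1$ on $B$. The set $\mathcal O=\{(y,x):x\in O_y\}$ is open in $Y\times\R^N$. By Dini's theorem there is a smooth function $\zeta_y(x)$, with values in $[0,1]$ and compact support in $\mathcal O$, such that
\[
\Lambda:=\|\zeta_yI_\mu f\|_q\ge\int\zeta_yf\,I_\mu f\ge(1-\e)D(f)\qquad\text{on }B.
\]
Let $\tilde\zeta$ be another such cutoff, equal to one on the support of $\zeta$. The weights $V=\Lambda^{-1}\zeta_yI_\mu f$ form a compact set, so Lemma \ref{trans} applies to them.

By Lemma \ref{cup} there is a compact symmetric $A_1\subset H^1_0(Q)$ with $i(A_1)\ge k$, on which
\[
\|\nabla v\|_2=1,\qquad\Pi_m(v)=0,\qquad\int|v|^p\ge(1-\e)b_{k+m}.
\]
For $(y,f)\in B$ and $v\in A_1$ put $u=\tilde\zeta_yT_Vv$. This function lies in $H^1_0(\Omega)$ and vanishes outside $O_y$. For large $k$, Proposition \ref{cube}, \eqref{t1}, \eqref{t2} and \eqref{small} give
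\[
\|\nabla u\|_2\le1+\e,\qquad\int V|u|^p\ge(1-C\e)ak^{-p/N}.
\]
The Cauchy--Schwarz inequality for $D$ gives $D(|u|^p)D(f)\ge D(f,|u|^p)^2\ge\Lambda^2\big(\int V|u|^p\big)^2$. Hence
\[
\cG(u)\ge(1-C\e)a^2k^{-2p/N}D(f).
\]
By the K\"unneth formula, $\omega w^{k-1}\ne0$ on $(B\times\bar A_1,B^0\times\bar A_1)$. So for small $\e$ the set of pairs $(y,u)$ belongs to $\mathcal A_k(\Omega,\kappa)$. Letting $k\to\infty$ and then $\e\to0$ proves the lower bound.

\emph{The upper bound.}
Fix $\lambda>0$. Suppose that, for arbitrarily large $k$, there is a normalized $A\in\mathcal A_k(\Omega,\kappa)$ with $\min_A\cG\ge\lambda a^2k^{-2p/N}$. We must show that $\lambda\le\tau(\Omega,\kappa')$.

By Lemma \ref{cup}, $\omega w^{k-m-1}$ survives on $A'=A\cap\{\Pi_m(u)=0\}$. On $A'$ the function $f_u=k^{p/N}|u|^p$ satisfies
\[
\|f_u\|_r\le C\e^{-p/N},\qquad D(f_u)=k^{2p/N}\cG(u)\ge\lambda a^2.
\]
Put $s(y)=\min(1,n\dist(y,K))$, with $s\equiv1$ if $K=\emptyset$, and
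\[
\zeta_y=(1-s(y))1_{B_\varrho(y)\cap\Omega^-}+s(y)1_\Omega .
\]
As $n\to\infty$, $\zeta_y$ increases to $1_{O_y}$. By Dini's theorem we can fix $n$ such that $\int\zeta_yf_uI_\mu f_u\ge(1-\e)D(f_u)$ on $A'$. Define
\[
\Lambda=\|\zeta_yI_\mu f_u\|_q,\qquad V=\Lambda^{-1}\zeta_yI_\mu f_u,\qquad g=V^{q-1}.
\]
These depend continuously on $(y,u)$ and are even in $u$, and $\|g\|_r=1$. H\"older's inequality gives $\Lambda\ge c(\e,\lambda)>0$. So by Lemma \ref{tame} the weights $V$ lie in a tame set that does not depend on $k$, $n$ or $A$. We apply Lemma \ref{trans} to this set. Also $\Lambda\le D(g,f_u)\le\sqrt{D(g)D(f_u)}$, and therefore
\begin{equation}\label{cs}
\int Vf_u\ge(1-\e)\sqrt{D(f_u)/D(g)}.
\end{equation}

Let $A_1$ and $A_2$ be the closed subsets of $A'$ where $\int Vf_u$ is, respectively, at least and at most $(1+C_0\e)a$. If $C_0=C_0(N,\mu)$ is large enough, then for large $k$ Proposition \ref{cube}, \eqref{t1}, \eqref{t2} and \eqref{small} give
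\[
\frac{\int|T'_Vu|^p}{\|\nabla T'_Vu\|_2^p}>b_{k-m}\qquad\text{on }A_1.
\]
The map $(y,u)\mapsto T_V'u$ is continuous and odd, so $i(A_1)\le k-m-1$. By Lemma \ref{cup}, $\omega$ survives on $A_2$. On $A_2$, \eqref{cs} yields
\[
\cF(g)\ge(1-C\e)a^{-2}k^{2p/N}\cG(u).
\]
Moreover $g$ vanishes outside $O_y$. Hence, for small $\e$, the image of $\bar A_2$ under $(y,\pm u)\mapsto(y,g)$ belongs to $\mathcal B(\Omega,\kappa')$. Thus $\tau(\Omega,\kappa')\ge(1-C\e)\lambda$, and we let $\e\to0$. \qed

\subsection{Proof of Proposition \ref{level}}
Let $\sd$ be the signed distance to $\partial\Omega^*$, positive inside. For small $\varrho>0$ put
\[
K=\{\sd\ge5\varrho\},\qquad K^+=\{\sd\ge-2\varrho\}\subset Q.
\]
The inclusions $K\subset\Omega^*\subset K^+$ are homotopy equivalences. Hence $H^{d+1}(Y,K^+)\cong H^{d+1}(Y,K)\cong\widetilde H^d(K)\ne0$. Let $\omega$ be a nonzero element. We take $t_0$ so small that $\Omega_{t_0}\subset\{\sd\ge-\varrho\}$.

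\emph{Step 1. The upper bound.}
For $\|f\|_r=1$ let $\mathsf b(f)=\int x|f|^r\,dx$. Suppose that $f$ vanishes outside $\{\sd\ge-\varrho\}$ and that $\cF(f)$ is close to $C(N,\mu)$. By Proposition \ref{hls}(2), $f$ is close to a maximizer, which must be concentrated near a point of that set. So there is $\kappa_0<C(N,\mu)$ such that $\cF(f)\ge\kappa_0$ implies $\mathsf b(f)\in K^+$.

Suppose that $B\in\mathcal B(\Omega_t,\kappa)$ is normalized and $\min_B\cF\ge\kappa_0$. On $B^0$ we have $|\mathsf b(f)-y|\le\varrho$. So $(1-s)y+s\mathsf b(f)$, $0\le s\le1$, is a homotopy of maps $(B,B^0)\to(Y,K^+)$. It joins the projection to a map with values in $K^+$. This forces $\omega=0$ in $H^*(B,B^0)$, a contradiction. Thus $\tau(\Omega_t,\kappa)\le\kappa_0$.

\emph{Step 2. The lower bound.}
Fix $\kappa_1\in(\kappa_0,C(N,\mu))$. Take the positive maximizer with centre $y$ and width $\ell$, restrict it to $B_\varrho(y)$, and normalize it in $L^r$. Call the result $F_y$. The discarded part carries a fraction $O(\ell^N)$ of the integral of the $r$th power. The Euler--Lagrange equation of the maximizer then gives $D(F_y)\ge C(N,\mu)-C\ell^N$. Also $\|F_y\|_1\ge c\ell^{\mu/2}$.

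Choose $y_0$ with $\sd(y_0)=\varrho$. Choose a continuous $\theta:Y\to[0,1]$ that equals one on $K$ and vanishes on $\{\sd\le4\varrho\}$. Let $f_y=\alpha F_y+\beta F_{y_0}$ be the $L^r$-normalization of $\theta(y)F_y+(1-\theta(y))F_{y_0}$. The nonzero summands have disjoint supports in $\overline{\Omega^*}$. Thus $\alpha^r+\beta^r=1$ and
\[
\cF(f_y)\ge(\alpha^2+\beta^2)\big(C(N,\mu)-C\ell^N\big)+c\,\alpha\beta\,\ell^\mu .
\]
We have $\alpha^2+\beta^2\ge2^{1-2/r}$, with equality only if $\alpha=\beta$. Since $\mu<N$, we can fix $\ell$ so small that $\cF(f_y)>\tau_2$ on $Y$ and $\cF(f_y)>\kappa_1$ on $K$.

The functions $f_y$ are uniformly bounded. So there is $\e_0>0$ such that both inequalities persist for $f_y1_{\Omega^-}$ whenever $|\Omega^*\setminus\Omega^-|<\e_0$. The graph of $y\mapsto f_y1_{\Omega^-}$ belongs to $\mathcal B(\Omega_t,\kappa)$ for all $\kappa<\kappa_1$. Hence $\tau(\Omega_t,\kappa)>\tau_2$.

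\emph{Step 3. Growth at a positive rate.}
Fix $t$ and $\kappa$, and write $\tau=\tau(\Omega_t,\kappa)$. For $\delta>0$ let
\[
\cS=\{f\in L^r(\Omega_t):f\ge0,\ \|f\|_r=1,\ \|f\|_1\le3\delta\}.
\]
For small $\delta$ the hypothesis of Lemma \ref{def} holds for $\cF$, with $c=\tau$ and $\e=\delta^2$. Indeed, $\cF$ and $\cF'$ are uniformly continuous near the unit sphere, so a failure along a sequence $\delta\to0$ would contradict Proposition \ref{pshls}. Fix such a $\delta$ with $\tau+2\delta^2<\kappa$.

For $0<h<\delta$ take a nonnegative normalized member of $\mathcal B(\Omega_t,\kappa)$ on which $\cF\ge\tau-h^2$. Apply the deformation, which fixes the part over $K$, and then the map $f\mapsto|f|/\|f\|_r$. Recall that $\|\cdot\|_1\le\|\cdot\|_r$ on $Q$. We obtain $B\in\mathcal B(\Omega_t,\kappa)$ on which $\cF\ge\tau-h^2$, and each element of which satisfies
\begin{equation}\label{alt}
\cF(f)\ge\tau+\delta^2\qquad\text{or}\qquad\|f\|_1\ge\delta.
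\end{equation}
Let $E_h=\Omega_{t+h}\setminus\Omega_t=\Phi_t(\Omega_h\setminus\Omega)$. Since $\int_{\partial\Omega}Z\cdot\nu>0$, we have $ch\le|E_h|\le Ch$ for small $h$. Let $\psi:\R\to[0,1]$ be continuous, equal to one up to $\tau+\delta^2$ and to zero from $\tau+2\delta^2$ on. For $0<\gamma<1$ put
\[
\hat f=f+\gamma\,\psi(\cF(f))1_{E_h}.
\]
This map fixes $B^0$, so it sends $B$ to a member of $\mathcal B(\Omega_{t+h},\kappa)$. The kernel $|x-y|^{-\mu}$ is bounded below on $Q\times Q$. Hence
\[
\cF(\hat f)\ge\cF(f)+\big(c\gamma\,\psi(\cF(f))\|f\|_1-C\gamma^r\big)|E_h|.
\]
As $r>1$, we can fix $\gamma$ with $C\gamma^r\le c\gamma\delta/2$. If $\cF(f)<\tau+\delta^2$, then \eqref{alt} gives $\cF(\hat f)\ge\tau-h^2+c'h$, with $c'>0$ independent of $h$. Otherwise $\cF(\hat f)\ge\tau+\delta^2-Ch$. Therefore $\tau(\Omega_{t+h},\kappa)\ge\tau+c'h/2$ for all small $h$. \qed

\begin{thebibliography}{99}

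\bibitem{AC} M. A. M. Alghamdi, H. Chtioui, \emph{Nonlocal Choquard equations involving critical Hardy--Littlewood--Sobolev exponent: the effect of the topology of the domain}, arXiv:2412.12950.

\bibitem{BC} A. Bahri, J.-M. Coron, \emph{On a nonlinear elliptic equation involving the critical Sobolev exponent: the effect of the topology of the domain}, Comm. Pure Appl. Math. 41 (1988), 253--294.

\bibitem{BK} H. Brezis, T. Kato, \emph{Remarks on the Schr\"odinger operator with singular complex potentials}, J. Math. Pures Appl. 58 (1979), 137--151.

\bibitem{Ca} E. A. Carlen, \emph{Duality and stability for functional inequalities}, Ann. Fac. Sci. Toulouse Math. 26 (2017), 319--350.

\bibitem{CLO} W. Chen, C. Li, B. Ou, \emph{Classification of solutions for an integral equation}, Comm. Pure Appl. Math. 59 (2006), 330--343.

\bibitem{CZ} W. Chen, L. Zhang, \emph{Minimax growth and Morse indices for the critical Choquard equation on the sphere}, arXiv:2611.20709.

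\bibitem{CFM} G. Ciraolo, A. Figalli, F. Maggi, \emph{A quantitative analysis of metrics on $\R^n$ with almost constant positive scalar curvature, with applications to fast diffusion flows}, Int. Math. Res. Not. (2018), 6780--6797.

\bibitem{CF} M. Clapp, J. Faya, \emph{Multiple solutions to the Bahri--Coron problem in some domains with nontrivial topology}, Proc. Amer. Math. Soc. 141 (2013), 4339--4344.

\bibitem{CoF} P. E. Conner, E. E. Floyd, \emph{Fixed point free involutions and equivariant maps II}, Trans. Amer. Math. Soc. 105 (1962), 222--228.

\bibitem{Co} J.-M. Coron, \emph{Topologie et cas limite des injections de Sobolev}, C. R. Acad. Sci. Paris S\'er. I 299 (1984), 209--212.

\bibitem{DHP} W. Dai, Y. Hu, S. Peng, \emph{On the sharp quantitative stability of critical points of the Hardy--Littlewood--Sobolev inequality in $\R^n$ with $n\ge3$}, arXiv:2501.19248.

\bibitem{DSW} B. Deng, L. Sun, J. Wei, \emph{Sharp quantitative estimates of Struwe's decomposition}, Duke Math. J. 174 (2025).

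\bibitem{FR} E. R. Fadell, P. H. Rabinowitz, \emph{Generalized cohomological index theories for Lie group actions with an application to bifurcation questions for Hamiltonian systems}, Invent. Math. 45 (1978), 139--174.

\bibitem{FG} A. Figalli, F. Glaudo, \emph{On the sharp stability of critical points of the Sobolev inequality}, Arch. Ration. Mech. Anal. 237 (2020), 201--258.

\bibitem{GY} F. Gao, M. Yang, \emph{The Brezis--Nirenberg type critical problem for the nonlinear Choquard equation}, Sci. China Math. 61 (2018), 1219--1242.

\bibitem{Ge} P. G\'erard, \emph{Description du d\'efaut de compacit\'e de l'injection de Sobolev}, ESAIM Control Optim. Calc. Var. 3 (1998), 213--233.

\bibitem{GMO} P. G\'erard, Y. Meyer, F. Oru, \emph{In\'egalit\'es de Sobolev pr\'ecis\'ees}, S\'eminaire \'E.D.P. 1996--1997, Exp. IV, \'Ecole Polytechnique.

\bibitem{GHP} M. Ghimenti, X. Huang, A. Pistoia, \emph{Bubble solution for the critical Hartree equation in pierced domain}, arXiv:2407.02438.

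\bibitem{GRS} D. Goel, V. D. R\u adulescu, K. Sreenadh, \emph{Coron problem for nonlocal equations involving Choquard nonlinearity}, Adv. Nonlinear Stud. 20 (2020), 141--161.

\bibitem{IMN} K. Irie, F. C. Marques, A. Neves, \emph{Density of minimal hypersurfaces for generic metrics}, Ann. of Math. 187 (2018), 963--972.

\bibitem{Ja} S. Jaffard, \emph{Analysis of the lack of compactness in the critical Sobolev embeddings}, J. Funct. Anal. 161 (1999), 384--396.

\bibitem{Li} Y. Y. Li, \emph{Remark on some conformally invariant integral equations: the method of moving spheres}, J. Eur. Math. Soc. 6 (2004), 153--180.

\bibitem{Lieb} E. H. Lieb, \emph{Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities}, Ann. of Math. 118 (1983), 349--374.

\bibitem{LMN} Y. Liokumovich, F. C. Marques, A. Neves, \emph{Weyl law for the volume spectrum}, Ann. of Math. 187 (2018), 933--961.

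\bibitem{Lions} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The limit case, part 2}, Rev. Mat. Iberoamericana 1 (1985), no. 2, 45--121.

\bibitem{MNS} F. C. Marques, A. Neves, A. Song, \emph{Equidistribution of minimal hypersurfaces for generic metrics}, Invent. Math. 216 (2019), 421--443.

\bibitem{Ma} L. Mazurowski, \emph{A Weyl law for the $p$-Laplacian}, preprint, 2019.

\bibitem{Pa} D. Passaseo, \emph{Multiplicity of positive solutions of nonlinear elliptic equations with critical Sobolev exponent in some contractible domains}, Manuscripta Math. 65 (1989), 147--165.

\bibitem{PYZ} P. Piccione, M. Yang, S. Zhao, \emph{Quantitative stability of a nonlocal Sobolev inequality}, arXiv:2306.16883.

\bibitem{St84} M. Struwe, \emph{A global compactness result for elliptic boundary value problems involving limiting nonlinearities}, Math. Z. 187 (1984), 511--517.

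\bibitem{St88} M. Struwe, \emph{The existence of surfaces of constant mean curvature with free boundaries}, Acta Math. 160 (1988), 19--64.

\bibitem{Wi} M. Willem, \emph{Minimax Theorems}, Birkh\"auser, Boston, 1996.

\bibitem{YZ} M. Yang, S. Zhao, \emph{Stability estimates for critical points of a nonlocal Sobolev-type inequality}, arXiv:2501.01927.

\end{thebibliography}

\end{document}
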